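\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Foguel-Hankel operators]{Operator-valued Foguel-Hankel operators
similar to contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an operator-valued Foguel-Hankel operator is similar to a
contraction if and only if its Hankel entry is a sum $\Gamma^r+\Gamma^c$ of
Hankel operators with $\Gamma^rD$ and $D^*\Gamma^c$ bounded, where $D$ is
differentiation. We also prove that every polynomially bounded Foguel
operator of finite multiplicity is similar to a contraction, and we find the
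sharp dependence on the multiplicity. This answers two questions left open
by Badea and Paulsen.
\end{abstract}
\maketitle

\section{Introduction}
Pisier's solution \cite{pisier} of the Halmos similarity problem is a
Foguel-Hankel operator with operator entries. Badea and Paulsen \cite{BP}
gave sufficient conditions for an operator of this kind to be similar to a
contraction, and left open the problem of finding a necessary and sufficient
one. They also recorded a second open question: must a polynomially bounded
scalar Foguel operator be similar to a contraction?

This note settles both questions. We begin with the notation and the earlier
results.

\subsection{Background.}
Let $H$ be a separable Hilbert space, and let $S$ be the unilateral shift on
$\ell_2(H)$, with coordinates indexed by $0,1,2,\ldots$. An operator $T$ is
\emph{polynomially bounded} if $\|p(T)\|\le M\|p\|_\infty$ for some $M$ and
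all polynomials $p$, the supremum norm being taken on the unit disc $\D$. By
Paulsen's theorem \cite{paulsen}, $T$ is similar to a contraction exactly
when such an inequality holds for matrix polynomials of all sizes.

We write
$$R(T_1,T_2;X)=\begin{bmatrix}T_1&X\\0&T_2\end{bmatrix},
\qquad R(X)=R(S^*,S;X),$$
and call $R(X)$ a \emph{Foguel operator} of multiplicity $\dim H$, after
\cite{foguel}. If
\begin{equation}\label{eq:sylv}
T_1Y-YT_2=X
\end{equation}
has a bounded solution $Y$, then $R(I,I;Y)$ implements a similarity between
$R(T_1,T_2;X)$ and $T_1\oplus T_2$. Conversely, the criterion of Foias and
Williams \cite{FW,CCFW} states that $R(X)$ is similar to a contraction only
if $S^*Y-YS=X$ has a bounded solution. So $R(X)$ is similar to a contraction
if and only if
$$\sigma(X):=\inf\{\|Y\|: S^*Y-YS=X\}<+\infty .$$

For a polynomial $p$, let $\delta(p)$ be the upper right entry of $p(R)$,
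where $R=R(T_1,T_2;X)$. We put
$\|\delta\|=\sup\{\|\delta(p)\|:\|p\|_\infty\le1\}$.

\subsection{Operator-valued Foguel-Hankel operators.}
Let $\Gamma=[\Gamma_{i+j}]_{i,j\ge0}$ be a bounded Hankel operator with
$\Gamma_k\in B(H)$, so that $S^*\Gamma=\Gamma S$. Then $R(\Gamma)$ is a
\emph{Foguel-Hankel operator}, and $\delta(p)=\Gamma p'(S)$. If $D$ denotes
differentiation and $\Gamma_{-1}=0$, then
$$\Gamma D=[j\Gamma_{i+j-1}]_{i,j\ge0},\qquad
D^*\Gamma=[i\Gamma_{i+j-1}]_{i,j\ge0}.$$

For $H=\C$, the operator $R(\Gamma)$ is similar to a contraction if and only
if it is polynomially bounded, and if and only if $\Gamma D$ is bounded
\cite{peller,bourgain86,AP}. For general $H$, each of the matrices
\begin{equation}\label{eq:three}
\Gamma D,\qquad D^*\Gamma,\qquad \Gamma D-D^*\Gamma
\end{equation}
is a multiple of a formal solution of $S^*Y-YS=\Gamma$. Boundedness of any
one of them therefore gives similarity to a contraction
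\cite[Theorem 2.2]{BP}; see also \cite{DP}. Rydhe \cite{rydhe} described
the boundedness of $D^*\Gamma$ by a Carleson embedding.

Suppose that $\Gamma_k=\alpha_kC_k$, where the $C_k$ satisfy the canonical
anticommutation relations (CAR). Davidson and Paulsen \cite{DP} showed that
$$B_2(\alpha):=\sum_{k\ge0}(k+1)^2|\alpha_k|^2<+\infty$$
is necessary for similarity to a contraction. Badea and Paulsen proved
sufficiency with additional logarithmic weights, and Ricard \cite{ricard}
removed these weights. For arbitrary entries $\Gamma_k$, the characterization
problem is described as still open in the recent paper \cite{DDS}.

The second question belongs to the theory of Hilbert modules over the disc
algebra \cite{CCFW,ferguson96}. A polynomially bounded operator $T_2$ is
\emph{projective} if \eqref{eq:sylv} has a bounded solution whenever
$R(T_1,T_2;X)$ is polynomially bounded. Unitaries are projective \cite{CCFW},
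and Pisier's example shows that the shift of infinite multiplicity is not.
The case of finite multiplicity is stated as an open problem by Clou\^atre
\cite{clouatre}, who obtained partial results.

\subsection{Organization of the paper.}
Section 2 states the results. Section 3 contains three lemmas on finite
Hankel matrices. In Section 4 we split $\Gamma$, starting from a bounded
solution of the commutator equation. The main results are proved in
Section 5. The letter $C$ denotes absolute constants.

\section{Main results}
The first theorem says that the first two conditions in \eqref{eq:three}
become necessary and sufficient once sums are allowed.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a bounded Hankel operator on $\ell_2(H)$. Then $R(\Gamma)$ is
similar to a contraction if and only if there are Hankel operators
$\Gamma^r$ and $\Gamma^c$ such that
$$\Gamma=\Gamma^r+\Gamma^c,\qquad
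\Gamma^rD\ \text{ and }\ D^*\Gamma^c\ \text{ are bounded}.$$
Moreover, with the infimum taken over all such decompositions,
$$\sigma(\Gamma)\le
\inf\left(\|\Gamma^rD\|+\|D^*\Gamma^c\|\right)\le C\sigma(\Gamma).$$
\end{thm}

The constant does not depend on $\dim H$. Both summands are needed: in
Section 5 we give an example where $R(\Gamma)$ is similar to a contraction
and all three matrices \eqref{eq:three} are unbounded.

Together with Rydhe's theorem, Theorem \ref{thm:main} gives a criterion in
terms of the symbol.

\begin{cor}[Carleson condition]\label{cor:carl}
Let $\Phi(z)=\sum_{k\ge0}(k+1)^2\Gamma_kz^k$. Then $R(\Gamma)$ is similar to
a contraction if and only if $\Phi=\Phi_1+\Phi_2$, where
$\Phi_1,\Phi_2:\D\to B(H)$ are analytic and, for some $M$,
$$\int_{\D}\left(\|\Phi_1(z)f(\bar z)\|^2+\|\Phi_2(z)^*f(z)\|^2\right)
(1-|z|^2)\,dx\,dy\le M\|f\|_2^2$$
for all $H$-valued polynomials $f$.
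\end{cor}

The proof of the theorem also gives a stability property.

\begin{cor}[multipliers]\label{cor:mult}
Let $(\lambda_k)$ be a bounded scalar sequence with
$\sup_k k|\lambda_k-\lambda_{k-1}|<+\infty$. If $R([\Gamma_{i+j}])$ is
similar to a contraction, then so is $R([\lambda_{i+j}\Gamma_{i+j}])$.
\end{cor}

In the next theorem, $X$ need not be a Hankel operator.

\begin{thm}\label{thm:finite}
Let $T_2$ be an isometry with $d=\dim\ker T_2^*<+\infty$. If $R(T_1,T_2;X)$
is polynomially bounded, then \eqref{eq:sylv} has a solution with
$$\|Y\|\le C\sqrt{d+1}\,\|\delta\| .$$
The order $\sqrt d$ is optimal, even for Foguel-Hankel operators of
multiplicity $d$.
\end{thm}

Thus shifts of finite multiplicity are projective. A projective operator
that is similar to a contraction is known to be similar to an isometry
\cite{ferguson97} (see \cite[Section 2]{clouatre}). In view of Pisier's
example, an operator similar to a contraction is therefore projective exactly
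when it is similar to an isometry whose range has finite codimension.

\begin{cor}[finite defect]\label{cor:defect}
Let $T_1$ be similar to a contraction, and let $T_2$ be a contraction with
$I-T_2T_2^*$ of finite rank. If $R(T_1,T_2;X)$ is polynomially bounded, then
it is similar to a contraction. In particular, every polynomially bounded
Foguel operator of finite multiplicity is similar to a contraction.
\end{cor}

Gamal' \cite{gamal} proved a result of this type in which one diagonal entry
is annihilated by a finite product of interpolating Blaschke products.

\section{Columns of Hankel matrices}
In this section and the next, $n\ge0$ is an integer and $N=2^n$. Let $P_n$ be
the projection of $\ell_2(H)$ onto the coordinates $0\le j<2N$, and let
$E:H\to\ell_2(H)$ be the embedding as coordinate $0$. For a sequence
$a=(a_k)_{k\ge1}$ in $B(H)$, let $\Hk_n(a)$ be the operator on $\ell_2(H)$
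with entries $a_{i+j+1}$ for $0\le i,j<2N$, and zero entries elsewhere.

A sequence $(T_n)_{n\ge0}$ of operators defined on $\ell_2(H)$ is a
\emph{column} of norm at most $c$ if
$$\sum_{n\ge0}\|T_nx\|^2\le c^2\|x\|^2\qquad(x\in\ell_2(H)).$$
We call $(T_n)$ a \emph{row} if $(T_n^*)$ is a column. Multiplying the terms
of a column on the left by uniformly bounded operators gives a column.

Error terms will be measured by
$$\ep_n(x)=\frac1N\sum_{l\ge1}\|S^{*l}P_nx\| .$$
This sum has fewer than $2N$ nonzero terms, so the Cauchy-Schwarz inequality
gives $\ep_n(x)^2\le\frac2N\sum_{j<2N}j\|x_j\|^2$. For fixed $j\ge1$, the sum
of $2/N$ over those $n$ with $2N>j$ is at most $8/j$. Hence
\begin{equation}\label{eq:hardy}
\sum_{n\ge0}\ep_n(x)^2\le8\|x\|^2 .
\end{equation}

The first lemma is a discrete form of the approximation of $Tx$ by $(T1)x$
that Coifman and Meyer \cite{CM} used to prove the $T(1)$ theorem.

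\begin{lem}\label{lem:freeze}
Let $V$ be a contraction on a Hilbert space $\K$, and let
$T:\ell_2(H)\to\K$ be bounded. Then
$$\Big\|TP_nx-\sum_{j<2N}V^jTEx_j\Big\|\le N\|VT-TS\|\,\ep_n(x).$$
\end{lem}

\begin{proof}
We may assume that $x=P_nx$. Since $x=Ex_0+SS^*x$, we have
$Tx=TEx_0+VTS^*x-(VT-TS)S^*x$. Iterating, we get
\[
Tx=\sum_{j<2N}V^jTEx_j-\sum_{l\ge1}V^{l-1}(VT-TS)S^{*l}x .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mult}
Let $\mu_n$ be scalar sequences with $|\mu_n(k)|\le M$ and
$|\mu_n(k+1)-\mu_n(k)|\le M/N$ for all $k\ge1$. If $(\Hk_n(a^n))_n$ is a
column of norm at most $c$, then $(\Hk_n(\mu_na^n))_n$ is a column of norm at
most $4Mc$. The same holds for rows.
\end{lem}

\begin{proof}
Let $M_0$ be the diagonal operator with entries $\mu_n(i+1)$. For $l\ge1$,
let $M_l$ be the diagonal operator with entries $\mu_n(i+l+1)-\mu_n(i+l)$.
Comparing matrix entries, we find
$$\Hk_n(\mu_na^n)=M_0\Hk_n(a^n)+
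\sum_{l=1}^{2N-1}M_l\Hk_n(a^n)S^lS^{*l}P_n .$$
Thus $\|\Hk_n(\mu_na^n)x\|\le M\|\Hk_n(a^n)x\|+Mc\,\ep_n(x)$, and
\eqref{eq:hardy} applies. For rows, use $\Hk_n(a)^*=\Hk_n((a_k^*)_k)$.
\end{proof}

\begin{lem}\label{lem:sum}
Suppose that $a^n_k=0$ unless $N/2<k<2N$, and put
$\Gamma_{k-1}=\sum_n2^{-n}a^n_k$. If $(\Hk_n(a^n))_n$ is a column of norm at
most $c$, then $\Gamma=[\Gamma_{i+j}]$ is bounded and $\|D^*\Gamma\|\le3c$.
If it is a row of norm at most $c$, then $\Gamma$ is bounded and
$\|\Gamma D\|\le3c$.
\end{lem}

\begin{proof}
In both cases $\Gamma=\sum_n2^{-n}\Hk_n(a^n)$, and the series converges in
norm. Consider the column case, and put $y^n=\Hk_n(a^n)x$. Then $y^n_i=0$
unless $i+1<2N$. Therefore
$$(i+1)^2\|(\Gamma x)_i\|^2\le
\Big(\sum_{n:\,2N>i+1}\frac{(i+1)^2}{N^2}\Big)\sum_n\|y^n_i\|^2
\le\frac{16}3\sum_n\|y^n_i\|^2 .$$
Summing over $i$ gives $\|D^*\Gamma x\|^2\le\frac{16}{3}c^2\|x\|^2$. The row
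case follows by taking adjoints.
\end{proof}

\section{A splitting of the Hankel entry}
Let $\theta_n$ be the continuous function on $[0,\infty)$ which is $1$ at
$N$, is $0$ outside $(N/2,2N)$, and is affine on $[N/2,N]$ and on $[N,2N]$.
Then $\sum_{n\ge0}\theta_n(k)=1$ for $k\ge1$. The following decomposition is
in the spirit of the noncommutative Paley inequality of Lust-Piquard and
Pisier \cite{LPP}, although that inequality is not used.

\begin{prop}\label{prop:split}
Let $\Gamma$ be a Hankel operator, and let $Y$ be a bounded operator with
$S^*Y-YS=\Gamma$. There are sequences $a^n$ and $b^n$, supported in
$N/2<k<2N$, such that
$$N\theta_n(k)\Gamma_{k-1}=a^n_k+b^n_k\qquad(n\ge0,\ k\ge1),$$
$(\Hk_n(a^n))_n$ is a column, and $(\Hk_n(b^n))_n$ is a row, both of norm at
most $C\|Y\|$.
\end{prop}

One would like to cut $Y$ into two triangular parts, but triangular
truncation is unbounded. On the other hand, the triangular Cholesky factor
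of a positive invertible operator is always bounded. We apply a smoothed form
of this classical fact to a self-adjoint operator built from $Y$.

\subsection{Commutation relations.}
By homogeneity we assume that $\|Y\|=1/3$. Since $S^*\Gamma=\Gamma S$, a
telescoping sum gives
\begin{equation}\label{eq:k}
S^{*k}Y-YS^k=k\Gamma S^{k-1}\qquad(k\ge1).
\end{equation}
In particular $\|\Gamma S^{k-1}\|\le1/k$. The pair $(Y^*,-\Gamma^*)$
satisfies the same hypotheses, so $\|\Gamma^*S^{k-1}\|\le1/k$ as well.

On $\K=\ell_2(H)\oplus\ell_2(H)$ consider
$$V=\begin{bmatrix}S^*&0\\0&S\end{bmatrix},\qquad
A=\begin{bmatrix}0&Y\\Y^*&0\end{bmatrix},\qquad
G=\begin{bmatrix}0&\Gamma\\S\Gamma^*S^*&0\end{bmatrix}.$$
Put $Jx=(0,x)$ and $J'x=(x,0)$, so that $VJ=JS$ and $V^*J'=J'S$. We write
$[T,T']=TT'-T'T$.

A bounded function $\varphi$ on the nonnegative integers acts as a diagonal
operator on $\ell_2(H)$, and on both components of $\K$. We have
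$\|[V,\varphi]\|\le\sup_k|\varphi(k+1)-\varphi(k)|$. We say that $v\in\K$
\emph{vanishes below} $p$ if the coordinates of index less than $p$ are zero
in both components. The bounds following \eqref{eq:k} show that
\begin{equation}\label{eq:G}
\|Gv\|,\ \|G^*v\|\le\|v\|/p\qquad\text{if $v$ vanishes below $p>0$.}
\end{equation}

\begin{lem}\label{lem:comm}
Let $i,j\ge0$ and $k=i+j+1$. If $v=(S^kf,g)$ and $v'=(f',S^kg')$, then
$$\langle[V^k,A]v,v'\rangle=k\langle GV^jv,V^{*i}v'\rangle .$$
\end{lem}

\begin{proof}
The left side is
$$\langle(S^{*k}Y-YS^k)g,f'\rangle+\langle f,(S^{*k}Y-YS^k)g'\rangle .$$
Since $GV^jv=(\Gamma S^jg,S\Gamma^*S^if)$ and $V^{*i}v'=(S^if',S^{j+1}g')$,
the right side is
$$k\langle S^{*i}\Gamma S^jg,f'\rangle+
k\langle f,S^{*i}\Gamma S^jg'\rangle .$$
These are equal by \eqref{eq:k}.
\end{proof}

\subsection{A square function estimate.}
Set
$$\psi_n=\sum_{m\ge n}\theta_m,\qquad W_n=(I+\psi_nA)^{-1},\qquad Z_n=AW_n .$$
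Since $0\le\psi_n\le1$, we have $\|W_n\|\le3/2$ and $\|Z_n\|\le1/2$. Also
$W_n^*=(I+A\psi_n)^{-1}$, and
\begin{equation}\label{eq:res}
Z_n=Z_n^*=W_n^*A,\qquad W_n=I-\psi_nZ_n,\qquad \psi_nW_n^*=W_n\psi_n .
\end{equation}
For any bounded $T$ on $\K$ we have $W_n^*TAW_n=TZ_n-Z_n\psi_nTZ_n$ and
$W_n^*ATW_n=Z_nT-Z_nT\psi_nZ_n$. Subtracting gives
\begin{equation}\label{eq:master}
W_n^*[T,A]W_n=[T,Z_n]+Z_n[T,\psi_n]Z_n .
\end{equation}

\begin{lem}\label{lem:square}
For every integer $p\ge0$, the sequence $(\theta_{n+p}Z_{n+4}JP_n)_n$ is a
column of norm at most $C(p+1)$.
\end{lem}

\begin{proof}
Fix $x$, and put
$$y=(I+A)Jx,\qquad u_n=W_n^*y,\qquad s_n=\|\theta_n^{1/2}u_n\| .$$
Since $\psi_n-\psi_{n+1}=\theta_n$, we have the two resolvent identities
$$W_{n+1}^*-W_n^*=Z_{n+1}\theta_nW_n^*,\qquad
\psi_nW_n^*-W_{n+1}\psi_{n+1}=W_{n+1}\theta_nW_n^* .$$
The first gives $u_{n+1}-u_n=Z_{n+1}\theta_nu_n$, and so
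$\|u_{n+1}-u_n\|\le s_n/2$. The second, with \eqref{eq:res}, gives
\begin{align*}
\langle\psi_nu_n,y\rangle-\langle\psi_{n+1}u_{n+1},y\rangle
&=\langle\theta_nu_n,u_{n+1}\rangle\\
&=s_n^2+\langle\theta_nu_n,Z_{n+1}\theta_nu_n\rangle\ \ge\ s_n^2/2 .
\end{align*}
The left side telescopes, and
$|\langle\psi_nu_n,y\rangle|\le\frac32\|y\|^2$. Hence
$\sum_ns_n^2\le6\|y\|^2\le C\|x\|^2$.

By \eqref{eq:res},
$$Z_n(I-\psi_n)Jx=W_n^*AJx-(I-W_n^*)Jx=u_n-Jx .$$
The diagonal operator $I-\psi_{n+4}-P_n$ has entries in $[0,1]$ and is
supported in $[2N,16N)$. So $r_n=\|(I-\psi_{n+4}-P_n)x\|$ satisfies
$\sum_nr_n^2\le3\|x\|^2$. Comparing $u_{n+4}$ with $u_{n+p}$, we obtain
\begin{align*}
\|\theta_{n+p}Z_{n+4}JP_nx\|
&\le\|\theta_{n+p}u_{n+4}\|+\|\theta_{n+p}x\|+r_n\\
&\le s_{n+p}+\sum_{l=0}^{p+4}s_{n+l}+\|\theta_{n+p}x\|+r_n .
\end{align*}
The triangle inequality in $\ell_2$, in the variable $n$, finishes the proof.
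\end{proof}

\subsection{The operators at one scale.}
From now on we suppress $n$ and write $\psi$, $W$, $Z$ for $\psi_{n+4}$,
$W_{n+4}$, $Z_{n+4}$. Thus $\psi=0$ on $[0,8N]$ and $\psi=1$ on
$[16N,\infty)$. We also put
$$\omega(k)=N\theta_n(k)/k,\quad\omega(0)=0,\qquad
\chi=\theta_{n+2}+\theta_{n+3}+\theta_{n+4}+\theta_{n+5}.$$
Note that $\chi=1$ on $[4N,32N]$. Each of the functions
$\varphi=\omega,\chi,\psi\chi,\psi$ has values in $[0,1]$, vanishes on
$[0,N/2]$, and satisfies $|\varphi(k+1)-\varphi(k)|\le4/N$. For these
$\varphi$, define operators from $\ell_2(H)$ to $\K$ by
$$L_\varphi x=\sum_{j<2N}V^j\varphi ZJEx_j,\qquad
L'_\varphi x=\sum_{i<2N}V^{*i}\varphi ZJ'Ex_i .$$

\begin{lem}\label{lem:L}
All the operators $L_\varphi$ and $L'_\varphi$ have norm at most $C$. As
sequences indexed by $n$, the following are columns of norm at most $C$:
$$L_\varphi\ \text{ and }\ L'_\varphi\quad(\varphi=\omega,\chi,\psi\chi),
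\qquad NGL_\psi,\qquad NG^*L'_\psi .$$
\end{lem}

\begin{proof}
Exchanging the two components of $\K$ turns $V^*$ and $J'$ into $V$ and $J$.
It turns $A$ and $G^*$ into the operators $A$ and $-G$ built from the pair
$(Y^*,-\Gamma^*)$. It is therefore enough to treat $L_\varphi$.

Let $T=\varphi ZJ$. By \eqref{eq:master},
$$VT-TS=[V,\varphi]ZJ-\varphi Z[V,\psi]ZJ+\varphi W^*[V,A]WJ .$$
The first two terms have norm at most $C/N$. For the third, take
$x\in\ell_2(H)$ and $v\in\K$. The first component of $WJx=Jx-\psi ZJx$ lies
in the range of $S$, and $W\varphi v=\varphi v-\psi Z\varphi v$ vanishes
below $N/2$. So Lemma \ref{lem:comm} with $k=1$ and \eqref{eq:G} give
$$|\langle[V,A]WJx,W\varphi v\rangle|
=|\langle WJx,G^*W\varphi v\rangle|\le\frac CN\|x\|\,\|v\| .$$
Hence $\|VT-TS\|\le C/N$, and Lemma \ref{lem:freeze} yields
\begin{equation}\label{eq:approx}
\|L_\varphi x-\varphi ZJP_nx\|\le C\ep_n(x).
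\end{equation}
With \eqref{eq:hardy}, this proves $\|L_\varphi\|\le C$.

For $\varphi=\omega,\chi,\psi\chi$ we have
$0\le\varphi\le2\sum_{p=0}^5\theta_{n+p}$. So $(L_\varphi)_n$ is a column by
\eqref{eq:approx}, \eqref{eq:hardy} and Lemma \ref{lem:square}.

Finally, both $L_\psi x$ and $\psi ZJP_nx$ vanish below $6N$, and any vector
in the range of $\theta_{n+p}$ vanishes below $2^{p-1}N$. By \eqref{eq:G} and
\eqref{eq:approx},
$$\|NGL_\psi x\|\le C\ep_n(x)+
\sum_{p\ge4}2^{1-p}\|\theta_{n+p}ZJP_nx\| .$$
Since $\sum_p2^{-p}(p+1)<+\infty$, Lemma \ref{lem:square} shows that
$(NGL_\psi)_n$ is a column of norm at most $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Define operators from $H$ to $\K$ by
\begin{align*}
e&=JE,& h&=Ze,& w&=We=e-\psi h,\\
e'&=J'E,& h'&=Ze',& w'&=We'=e'-\psi h'.
\end{align*}
Take $T=V^k$ in \eqref{eq:master}, and multiply by $(e')^*$ on the left and
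by $e$ on the right. This gives
$$(w')^*[V^k,A]w=(e')^*V^kh-(h')^*V^ke+(h')^*[V^k,\psi]h .$$
On the other hand, $(e')^*[V^k,A]e=k\Gamma_{k-1}$ by \eqref{eq:k}, and so
$$(w')^*[V^k,A]w=k\Gamma_{k-1}-(w')^*[V^k,A]\psi h-(\psi h')^*[V^k,A]e .$$
Equate the two expressions and multiply by $\omega(k)$. We obtain
$N\theta_n(k)\Gamma_{k-1}=a^n_k+b^n_k$ with
$$a^n=\rho+\omega\gamma+\theta_n\tau,\qquad b^n=-\rho'+\theta_n\tau',$$
where
\begin{align*}
\rho_k&=\omega(k)(e')^*V^kh,& \rho'_k&=\omega(k)(h')^*V^ke,\\
\tau_k&=\frac Nk(w')^*[V^k,A]\psi h,&
\tau'_k&=\frac Nk(\psi h')^*[V^k,A]e,\\
\gamma_k&=(h')^*[V^k,\psi]h .
\end{align*}
The sequences $a^n$ and $b^n$ have the required support. We now factor the
five Hankel matrices. In what follows $0\le i,j<2N$ and $k=i+j+1<4N$.

The ranges of $V^ke$ and $V^{*k}e'$ are supported at the index $k$. Hence
$\rho_k=(e')^*V^k\omega h$ and $\rho'_k=(\omega h')^*V^ke$. Writing
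$V^k=V^iVV^j$, we get
$$\Hk_n(\rho)=(J'P_n)^*VL_\omega,\qquad
\Hk_n(\rho')=(L'_\omega)^*VJP_n .$$

The operator $[V^k,\psi]$ has a nonzero entry only between indices $l$ and
$l+k$ with $\psi(l)\ne\psi(l+k)$. Such indices both lie in $(4N,20N)$, where
$\chi=1$. Thus $[V^k,\psi]=\chi[V^k,\psi]\chi$, and
$$\Hk_n(\gamma)=(L'_\chi)^*VL_{\psi\chi}-(L'_{\psi\chi})^*VL_\chi .$$

Since $\psi=0$ on $[0,8N]$, the first components of $e$ and $\psi h$ take
values in the range of $S^k$, and so do the second components of $w'$ and
$\psi h'$. By Lemma \ref{lem:comm},
$$\tau_k=N(V^{*i}w')^*GV^j\psi h,\qquad
\tau'_k=N(V^{*i}\psi h')^*GV^je .$$
In other words,
$$\Hk_n(\tau)=(J'P_n-L'_\psi)^*(NGL_\psi),\qquad
\Hk_n(\tau')=(NG^*L'_\psi)^*JP_n .$$

By Lemma \ref{lem:L}, the sequences $\Hk_n(\rho)$, $\Hk_n(\gamma)$,
$\Hk_n(\tau)$ are columns and the sequences $\Hk_n(\rho')$, $\Hk_n(\tau')$
are rows, all of norm at most $C$. The factors $\omega$ and $\theta_n$
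satisfy the hypothesis of Lemma \ref{lem:mult} with $M=4$. That lemma
completes the proof.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a decomposition as in the statement, the operator
$Y=D^*\Gamma^c-\Gamma^rD$ satisfies $Y_{i+1,j}-Y_{i,j+1}=\Gamma_{i+j}$, that
is, $S^*Y-YS=\Gamma$. This is the observation made in \cite{BP}. It proves
the sufficiency and the first inequality.

Conversely, let $R(\Gamma)$ be similar to a contraction. By the
Foias-Williams criterion there is a bounded solution $Y$. For any such $Y$,
take $a^n$ and $b^n$ from Proposition \ref{prop:split}, and put
$$\Gamma^c_{k-1}=\sum_{n\ge0}2^{-n}a^n_k,\qquad
\Gamma^r_{k-1}=\sum_{n\ge0}2^{-n}b^n_k .$$
Then $\Gamma=\Gamma^r+\Gamma^c$, because $\sum_n\theta_n(k)=1$. By Lemma
\ref{lem:sum}, $\|\Gamma^rD\|+\|D^*\Gamma^c\|\le C\|Y\|$.
\end{proof}

Here is the example announced in Section 2. It is a symmetrized form of the
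one-sided example in \cite[Example 4.6]{DP}. Let $e_{ij}$ be the matrix units
of $B(\ell_2)$, and let $H=\ell_2\oplus\ell_2$. Put
$$\Gamma^c_{2^n-1}=2^{-n}(e_{0n}\oplus0),\qquad
\Gamma^r_{2^n-1}=2^{-n}(0\oplus e_{n0}),$$
with all other coefficients zero, and let $\Gamma=\Gamma^r+\Gamma^c$. Since
$\sum_ne_{0n}^*e_{0n}=I$, Lemma \ref{lem:sum}, with $a^n$ supported at
$k=2^n$, shows that $D^*\Gamma^c$ and $\Gamma^rD$ are bounded. So
$R(\Gamma)$ is similar to a contraction. However, $\sum_ne_{0n}e_{0n}^*$
diverges. Hence the first row of $\Gamma D$ and the first column of
$D^*\Gamma$ are unbounded, and so is the first row of $\Gamma D-D^*\Gamma$.

In the CAR case one summand suffices, which gives back Ricard's theorem
\cite{ricard} and hence \cite[Theorem 2.3]{BP}. Indeed,
$\|\sum\beta_kC_k\|=\|\beta\|_2$. For
$a^n_k=N\theta_n(k)\alpha_{k-1}C_{k-1}$ it follows that
$$\sum_n\|\Hk_n(a^n)\|^2\le
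\sum_n\sup_{|z|=1}\Big\|\sum_ka^n_kz^k\Big\|^2\le4B_2(\alpha),$$
and Lemma \ref{lem:sum} applies.

\begin{proof}[Proof of Corollary \ref{cor:carl}]
The case $\alpha=1$ of the main theorem of \cite{rydhe} states the following.
For an analytic function $\sum_k\Gamma_kz^k$ from $\D$ to $B(H)$, the matrix
$[(i+1)\Gamma_{i+j}]$ is bounded if and only if
$$\int_{\D}\Big\|\sum_k(k+1)^2\Gamma_kz^kf(\bar z)\Big\|^2
(1-|z|^2)\,dx\,dy\le M\|f\|_2^2$$
for some $M$ and all $H$-valued polynomials $f$. This matrix is $D^*\Gamma$
with its zero first row deleted. Apply this result to $\Gamma^c$ and to
$(\Gamma^r)^*$ in Theorem \ref{thm:main}, replacing $z$ by $\bar z$ in the
second integral.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
Take $a^n$ and $b^n$ from Proposition \ref{prop:split}. Let
$\mu_n(k)=\lambda_{k-1}$ for $k>N/2$, and let
$\mu_n(k)=\lambda_{\lfloor N/2\rfloor}$ otherwise. These sequences satisfy
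the hypothesis of Lemma \ref{lem:mult}, and
$$N\theta_n(k)\lambda_{k-1}\Gamma_{k-1}=\mu_n(k)a^n_k+\mu_n(k)b^n_k .$$
Lemmas \ref{lem:mult} and \ref{lem:sum} now give a decomposition of
$[\lambda_{i+j}\Gamma_{i+j}]$ as in Theorem \ref{thm:main}.
\end{proof}

The proof of Theorem \ref{thm:finite} rests on Bourgain's theorem
\cite{bourgain84} that every bounded operator $u$ from the disc algebra
$A(\D)$ to a Hilbert space is $2$-summing. Explicitly, there is an absolute
constant $\kappa$ such that
\begin{equation}\label{eq:bourgain}
\sum_i\|u(a_i)\|^2\le\kappa^2\|u\|^2\sup_{|z|=1}\sum_i|a_i(z)|^2
\end{equation}
for every finite family $(a_i)$ in $A(\D)$. We combine it with a separation
argument of the kind used to prove Pietsch's factorization theorem.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $T_1$ act on $H_1$, and put $R=R(T_1,T_2;X)$. The functional calculus of
$R$ extends to a bounded homomorphism on $A(\D)$, and $\delta$ extends with
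the same norm.

\emph{Multiplicity one.} Suppose that $T_2=S$ is multiplication by $z$ on the
scalar Hardy space $H^2$. For $h\in H_1$ and a polynomial $p$, define $L_hp$
by
$$p(R)(h,1)=(L_hp,\,p).$$
The map $h\mapsto L_hp$ is affine and continuous, and $L_h1=h$. Put
$M=\kappa\|\delta\|$. We shall find an $h$ such that
$\|L_hp\|\le M\|p\|_2$ for all $p$.

Fix polynomials $p_0=1,p_1,\ldots,p_m$. We first show that for any $t_0>0$
and $t_1,\ldots,t_m\ge0$ there is an $h$ with
\begin{equation}\label{eq:weighted}
\sum_it_i\|L_hp_i\|^2\le M^2\sum_it_i\|p_i\|_2^2 .
\end{equation}
By the Fej\'er-Riesz theorem, there is a polynomial $F$ with no zeros in the
closed disc such that $|F|^2=\sum_it_i|p_i|^2$ on the circle. The vector
$(1/F)(R)(0,F)$ has second component $1$, so it is of the form $(h,1)$. The
functions $a_i=\sqrt{t_i}\,p_i/F$ belong to $A(\D)$, and $\sum_i|a_i|^2=1$
on the circle. Moreover,
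$$a_i(R)(0,F)=\sqrt{t_i}\,p_i(R)(h,1).$$
Taking first components gives $\delta(a_i)F=\sqrt{t_i}\,L_hp_i$. Now
\eqref{eq:weighted} follows from \eqref{eq:bourgain}, applied to
$u(a)=\delta(a)F$.

Next, let $\Omega$ be the set of those $s\in\R^{m+1}$ for which some $h$
satisfies $\|L_hp_i\|^2\le s_i$ for all $i$. This set is convex. It is also
closed, by weak compactness, since $s_0$ bounds $\|h\|^2$. Suppose that
$s^*=(M^2\|p_i\|_2^2)_i$ is not in $\Omega$. Then there is a
$t\in\R^{m+1}$ with
$$t\cdot s^*<\inf_{s\in\Omega}t\cdot s .$$
All $t_i$ are nonnegative, because $\Omega$ is stable under increasing
coordinates. Since $s_0\ge0$ on $\Omega$, the strict inequality persists when
$t_0$ is increased slightly. This contradicts \eqref{eq:weighted}, so
$s^*\in\Omega$.

Thus the weakly compact sets
$\{h:\|h\|\le M,\ \|L_hp\|\le M\|p\|_2\}$, indexed by the polynomials $p$,
have the finite intersection property. For $h$ in their intersection, $L_h$
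extends to an operator $L$ on $H^2$ with $\|L\|\le M$. The relation
$R(Lp,p)=(LSp,Sp)$ gives $T_1L+X=LS$. Hence $Y=-L$ solves \eqref{eq:sylv}.

\emph{The general case.} Suppose first that $T_2$ is unitary. We recall the
averaging argument for this known case \cite{CCFW}. The operators
$$L_m=\delta(z^m)T_2^{-m}=\sum_{l=0}^{m-1}T_1^lXT_2^{-l-1}$$
have norm at most $\|\delta\|$, and $L_mT_2-T_1L_{m-1}=X$. If $L$ is a weak
operator cluster point of their Ces\`aro means, then $Y=-L$ solves
\eqref{eq:sylv}.

In general, the Wold decomposition writes $T_2$ as the direct sum of a
unitary and $d$ scalar shifts. The direct sum of $H_1$ with any one of these
summands is invariant under $R$. Solving \eqref{eq:sylv} on each summand and
placing the solutions in a row, we get
$\|Y\|^2\le(1+d\kappa^2)\|\delta\|^2$.

\emph{Optimality.} Let $(C_n)_{n\ge1}$ be any operators with
$\|\sum\beta_nC_n\|\le\|\beta\|_2$ for all finitely supported $\beta$. Put
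$\Gamma_{2^n-1}=2^{-n}C_n$, with all other coefficients zero. Pisier
\cite[Theorem 1.1]{pisier} proved that $\|\Gamma p'(S)\|\le C\|p\|_\infty$
for all polynomials $p$, that is, $\|\delta\|\le C$. Taking direct sums shows
that the constant can be chosen independently of $(C_n)$.

We choose the $C_n$ by a standard random construction. Let $\epsilon_{nij}$,
$1\le n,i,j\le d$, be independent random signs. For fixed unit vectors
$\beta,\xi,\eta\in\C^d$, Hoeffding's inequality shows that
$|\sum\epsilon_{nij}\beta_n\xi_i\eta_j|>8\sqrt d$ with probability at most
$4e^{-16d}$. The unit sphere of $\C^d$ has a $\frac14$-net with at most
$9^{2d}$ points, and $4e^{-16d}9^{6d}<1$. So for some choice of signs the
trilinear form is at most $8\sqrt d$ on the net, and hence has norm at most
$32\sqrt d$. The $d\times d$ matrices
$$C_n=\frac1{32\sqrt d}\,[\epsilon_{nij}]_{i,j}\quad(1\le n\le d),\qquad
C_n=0\quad(n>d)$$
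then satisfy Pisier's hypothesis.

If $S^*Y-YS=\Gamma$, then $C_n=Y_{2^n,0}-Y_{0,2^n}$ by \eqref{eq:k}. The
first row and the first column of $Y$ have rank at most $d$, so each has
Hilbert-Schmidt norm at most $\sqrt d\,\|Y\|$. Therefore
$$\frac d{32}=\Big(\sum_n\|C_n\|_{HS}^2\Big)^{1/2}\le2\sqrt d\,\|Y\| .$$
Thus $\sigma(\Gamma)\ge\sqrt d/64$, while $\|\delta\|\le C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:defect}]
Let $\widehat T_2$ be the minimal isometric dilation of $T_2$, and let $Q$ be
the orthogonal projection onto the space of $T_2$. Then
$Q\widehat T_2=T_2Q$, and $\dim\ker\widehat T_2^{\,*}$ is the rank of
$I-T_2T_2^*$ \cite[Chapters I and II]{SNF}. Put $R=R(T_1,T_2;X)$ and
$\widehat R=R(T_1,\widehat T_2;XQ)$.

The upper right entry of $p(\widehat R)$ is $\delta(p)Q$, so $\widehat R$ is
polynomially bounded. By Theorem \ref{thm:finite}, $\widehat R$ is similar to
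$T_1\oplus\widehat T_2$, and hence to a contraction. Since
$(I\oplus Q)\widehat R=R(I\oplus Q)$, the operator $p(R)$ is the compression
of $p(\widehat R)$ for every polynomial $p$. Paulsen's theorem now shows that
$R$ is similar to a contraction. For the last assertion, take $T_1=S^*$ and
$T_2=S$.
\end{proof}

\end{document}
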